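\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\d{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{An explicit characterization of uniform convergence for conditioned one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines all the one-dimensional diffusions, with arbitrary speed and killing measures, whose conditional laws converge to a quasi-stationary distribution uniformly in the initial distribution. On natural scale on $[0,\infty)$ and without killing, the criterion is that $\int_0^\infty y\,m(dy)<\infty$ and $m([x,1])=O(1/(x\log(1/x)))$ as $x\to0$. The second condition cannot be dropped, which answers in the negative a question of Champagnat and Villemonais. We compute the critical time before which the worst-case total variation distance stays maximal, and an exact equivalent of this distance for large times. We also characterize the strict local martingale diffusions whose expectation is bounded in the initial position. Birth and death processes with unbounded killing rates are covered.
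\end{abstract}

\section{Introduction}

The subject of this article is the long time behaviour of a one-dimensional diffusion $X$ conditioned on survival. The process moves in a set $E\subset\RR$ until the time $\tau_\d$ at which it is absorbed or killed. A probability measure $\alpha$ on $E$ is \emph{quasi-stationary} if $\PP_\alpha(X_t\in\cdot\mid t<\tau_\d)=\alpha$ for all $t\geq0$; see~\cite{MV} for a survey. For any probability measure $\alpha$ on $E$, let
\[
d_\alpha(t)=\sup_\mu\big\|\PP_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\big\|_{TV}\in[0,2],
\]
where $\mu$ runs over the probability measures on $E$ and $\|\nu\|_{TV}=\sup_{|f|\leq1}|\nu(f)|$. We want to know exactly when there exist $\alpha$ and $C,\gamma>0$ such that
\begin{equation}\label{eq:unif}
d_\alpha(t)\leq Ce^{-\gamma t},\quad\forall t\geq0.
\end{equation}

Consider first a diffusion on natural scale on $[0,\infty)$, absorbed at $0$, with speed measure $m$. Champagnat and Villemonais~\cite[Thm.\,4.1]{CV18} proved that~\eqref{eq:unif} is equivalent to
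\begin{description}
\item[\textmd{(B)}] $\int_0^\infty y\,m(dy)<\infty$, and $\sup_{x>0}\PP_x(t_1<\tau_\d)/x<\infty$ for some $t_1>0$.
\end{description}
The second part of (B) is not explicit. Using a result of Matsumoto~\cite{Mat}, they verified it when
\begin{equation}\label{eq:CVcond}
\int_0^1\frac1x\,\sup_{y\leq x}\Big(\frac1y\int_{(0,y)}z^2\,m(dz)\Big)dx<\infty,
\end{equation}
and they asked whether it always follows from the first part. The question is raised again in~\cite{CV23}. We show that the answer is negative, and that~\eqref{eq:unif} is \emph{equivalent} to
\begin{description}
\item[\textmd{(C$_0$)}] $\displaystyle\int_0^\infty y\,m(dy)<\infty\quad$ and $\quad\displaystyle\limsup_{x\to0}\ x\log(1/x)\,m([x,1])<\infty$.
\end{description}

This is a special case of our main result, Theorem~\ref{thm:main}. It gives a necessary and sufficient condition for~\eqref{eq:unif} for any interval, any speed measure and any killing measure, with no assumption on the boundaries. The condition involves only the masses that these two measures give to intervals. Theorem~\ref{thm:profile} then describes $d_\alpha$. There is a critical time $t_*\in[0,\infty]$, which we compute, such that $d_\alpha(t)=2$ before $t_*$ and $d_\alpha(t)<2$ after $t_*$. When $t_*<\infty$,
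\[
d_\alpha(t)\sim C_*\,e^{-(\lambda_1-\lambda_0)t}\quad\text{as }t\to\infty,
\]
where $\lambda_1-\lambda_0$ is the spectral gap and $C_*\in(0,\infty)$ is expressed through the first two eigenfunctions.

Our second result concerns diffusions $Z$ on natural scale on $[0,\infty)$. Following~\cite{CV18}, $Z$ is a strict local martingale \emph{in the strong sense} if $\sup_z\EE_z(Z_t)<\infty$ for all $t>0$. It was left open in~\cite[Rem.\,1]{CV18} whether every strict local martingale diffusion has this property. We prove that a strict local martingale diffusion has it if and only if its speed measure satisfies $\widetilde m([z,\infty))=o(1/(z\log z))$, which may fail even for a smooth volatility.

\bigskip
For drifted Brownian motions which come down from infinity and hit $0$, existence and uniqueness of the quasi-stationary distribution are proved in~\cite{Cat,Lit,KS,HK}. Exponential convergence, with a constant depending on the initial distribution, is proved in~\cite{CV23}. The preprint of He and Zhang~\cite[Thm.\,1.1]{HZ} states that~\eqref{eq:unif} always holds in this setting. Example~1 below belongs to their class and contradicts this statement; it can be checked in a few lines, independently of our theorems. Their approach goes through the uniform ergodicity of the process conditioned never to be absorbed. That property controls bounded test functions, whereas the conditional laws of $X$ involve the reciprocal of the ground state, which is unbounded.

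For diffusions with killing, sufficient conditions for~\eqref{eq:unif} are given in~\cite{CV17}. They require (B) for the process without killing, the bound $\int_0^\infty y\,k(dy)<\infty$ on the killing measure $k$, and a further control of $k$ near $0$. For birth and death processes, \eqref{eq:unif} was characterized when the killing rates are bounded~\cite{CV16} (see~\cite{FM} for single death processes), and non-uniform convergence was observed in~\cite{Vel}. The related property of intrinsic ultracontractivity is studied in dimension one in~\cite{Tom}. The second part of (C$_0$) is reminiscent of the Bobkov--G\"otze criterion for logarithmic Sobolev inequalities~\cite{BG}.

Our proof splits the paths according to the distance they travel away from the boundary. This is a discrete form of Williams' decomposition (see~\cite{Yano} for exit boundaries). Each piece has exponential moments up to the principal eigenvalue of the interval in which it stays, and the cost in the exponent is governed by the trace of the Green function. This trace is small near the boundary, which is why we obtain the exact value of $t_*$. To identify the rate with the spectral gap we use hitting times, as Mao and Wang~\cite{MW} do for conservative processes.

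Section~\ref{sec:reminders} recalls the construction of the processes and their Green functions. Section~\ref{sec:survival} contains the estimates on survival probabilities and the result on strict local martingales. The results on quasi-stationary distributions are stated and illustrated in Section~\ref{sec:QSD}, and proved in Section~\ref{sec:proofs}.

\section{Reminders on diffusions with killing}\label{sec:reminders}

The facts in this section are classical; see~\cite[Ch.\,4--5]{IM} and, for the $L^2$ theory, \cite[Ch.\,6]{FOT}.

Let $I=(l,r)$ with $-\infty\leq l<r\leq\infty$, and let $m$ and $k$ be locally finite positive measures on $I$. We assume throughout that the support $E$ of $m$ in $I$ has at least two points, and that $I\neq\RR$ or $k\neq0$. Let $B$ be a Brownian motion started from $x\in I$, with local times $L^z_s$. Let $\zeta$ be the first time at which $B$ leaves $I$ or $\int L^z_s\,k(dz)$ exceeds an independent exponential variable of mean $1$. We set
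\[
A_s=\int_I L_s^z\,m(dz),\qquad \tau_\d=A_\zeta,\qquad X_t=B_{\inf\{s:A_s>t\}}\quad\text{for }t<\tau_\d .
\]
Then $X$ is a right-continuous strong Markov process in $E$, with speed measure $m$ and killing measure $k$. It satisfies $\PP_x(t<\tau_\d)>0$ for all $x\in E$ and $t\geq0$. The operators $P_tf(x)=\EE_x[f(X_t);t<\tau_\d]$ form a strongly continuous symmetric semigroup on $L^2(m)$, whose scalar product is denoted by $\langle\cdot,\cdot\rangle$.

A change of scale brings any regular diffusion with absorption or killing to this form. A reflecting or elastic endpoint is obtained by extending $I$ to infinity beyond it, with no mass on the added part. Birth and death processes with killing correspond to measures $m$ and $k$ carried by a discrete set.

For $y\in I$, let $T^B_y$ be the hitting time of $y$ by $B$. We put $T_y=A_{T_y^B}$ if $T_y^B<\zeta$, and $T_y=\infty$ otherwise. Given $T_y<\infty$, the process restarts at time $T_y$ with law $\PP_y$, whether or not $y\in E$.

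\medskip
The Green function is
\[
G(x,z)=\EE_x(L_\zeta^z)=\psi(x\wedge z)\,\varphi(x\vee z),
\]
and $Gf:=\int G(\cdot,z)f(z)\,m(dz)=\int_0^\infty P_tf\,dt$. Here $\psi$ and $\varphi$ are positive convex solutions of $du'=2u\,dk$ with $\psi'\varphi-\psi\varphi'=2$, primes denoting right derivatives. The function $\psi$ is non-decreasing and vanishes at $l$ if $l$ is finite. The function $\varphi$ is non-increasing and vanishes at $r$ if $r$ is finite. Moreover $\PP_x(T_z<\infty)=G(x,z)/G(z,z)$. With $\rho(x)=G(x,x)$ and $\xi=\log(\psi/\varphi)$, it follows that
\begin{equation}\label{eq:rho}
|\rho'|\leq2,\qquad \xi'=\frac2\rho,\qquad G(x,z)=\sqrt{\rho(x)\rho(z)}\;e^{-|\xi(x)-\xi(z)|/2}.
\end{equation}
We fix a point $o\in I$ and define, for $x\in I$ and any interval $J\subset I$,
\[
h(x)=\PP_x(T_o<\infty),\qquad H(x)=\log\frac1{h(x)},\qquad \Theta(J)=\int_J\rho\,dm .
\]
Thus $h=\varphi/\varphi(o)$ on $[o,r)$ and $h=\psi/\psi(o)$ on $(l,o]$.

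For $y\neq o$, let $J_y$ be the component of $I\setminus\{y\}$ which does not contain $o$. Replacing $I$ by $J=J_y$ in the construction gives a Brownian lifetime $\zeta_J$, a lifetime $\tau_J$, a semigroup $P^J_t$ and a Green function $G_J$, extended by $0$ outside $J\times J$. We write the formulas for $y>o$; the case $y<o$ is symmetric. For $x,z\in J$,
\begin{equation}\label{eq:GJ}
G_J(x,z)=\varphi(x)\varphi(z)\big(e^{\xi(x\wedge z)}-e^{\xi(y)}\big)=G(x,z)\big(1-e^{\xi(y)-\xi(x\wedge z)}\big).
\end{equation}
In particular $G_J$ is a positive semi-definite kernel. For $x\in J$, put $g_y(x)=\PP_x(T_y<\infty)=h(x)/h(y)$. The strong Markov property gives
\begin{align}
P_tf(x)&=P_t^Jf(x)+\EE_x\big[P_{t-T_y}f(y);T_y\leq t\big],\label{eq:dec}\\
P_t^Jg_y(x)&=\PP_x(t<T_y<\infty),\label{eq:Pg}\\
G(x,\cdot)&=G_J(x,\cdot)+g_y(x)\,G(y,\cdot).\label{eq:Gdec}
\end{align}

Finally, $\Lambda(y)\in[0,\infty]$ denotes the bottom of the Dirichlet spectrum on $J=J_y$:
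\[
\Lambda(y)=\inf\Big\{\frac12\int f'^2dx+\int f^2dk\ :\ f\in C_c^1(J),\ \int f^2dm=1\Big\}.
\]
On $L^2(J,m)$ we have $\|G_J\|=1/\Lambda(y)$ and $\|P_t^J\|=e^{-t\Lambda(y)}$. Since $G_J(x,z)^2\leq\rho(x)\rho(z)$, the Hilbert--Schmidt bound gives
\begin{equation}\label{eq:HS}
1/\Lambda(y)\leq\Theta(J_y).
\end{equation}
We shall also use Schur's test: if a symmetric positivity preserving operator $Q$ satisfies $Qf\leq cf$ for a positive function $f$, then $\|Q\|\leq c$.

\section{Survival probabilities and strict local martingales}\label{sec:survival}

The first two subsections treat one boundary at a time. We state the results at $r$. They hold at $l$ with the same proofs, and the corresponding quantities carry the subscript $l$.

\subsection{A critical time for survival probabilities}

The next result tells us from which time on the survival probability is dominated by $h$.

\begin{prop}\label{prop:dom}
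Assume that $\Theta((o,r))<\infty$ and set
\[
t_r=\limsup_{y\uparrow r}\frac{H(y)}{\Lambda(y)},\qquad D_r(t)=\sup_{x\in E,\ x\geq o}\frac{\PP_x(t<\tau_\d)}{h(x)} .
\]
Then $D_r(t)<\infty$ for all $t>t_r$, and $D_r(t)=\infty$ for all $0<t<t_r$.
\end{prop}

The proof relies on the following lemma, which we establish afterwards. It is a sharpened form of Khas'minskii's lemma, in the spirit of the representation of passage times as sums of exponential variables~\cite{Kent}.

\begin{lem}\label{lem:exp}
Let $y>o$ and $J=J_y$, with $\Theta(J)<\infty$. Then $G_Jg_y\leq\Theta(J)g_y$ on $J$. Moreover, for all $0\leq\theta<\Lambda(y)$ and $x\in J$,
\[
\EE_x\big[e^{\theta\tau_J}\big]\leq\Gamma\quad\text{and}\quad\EE_x\big[e^{\theta T_y};T_y<\infty\big]\leq\Gamma g_y(x),
\]
where $\Gamma=\exp\big(\theta\,\Theta(J)/(1-\theta/\Lambda(y))\big)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
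Suppose first that $D=D_r(t)<\infty$, and let $y>o$ and $J=J_y$. Since $h\leq h(y)$ on $J$, we have $P_t^Jh\leq h(y)P_t1\leq Dh(y)\,h$ on $E\cap J$. Schur's test gives $e^{-t\Lambda(y)}\leq Dh(y)$, that is, $H(y)\leq t\Lambda(y)+\log D$ whenever $\Lambda(y)<\infty$. By~\eqref{eq:HS}, $\Lambda(y)\to\infty$ as $y\uparrow r$. Hence $t_r\leq t$.

Now let $t>t_r$. There is nothing to prove if $h$ is bounded away from $0$ on $E\cap[o,r)$. Otherwise $h(r-)=0$ and $\Lambda(y)<\infty$ for all $y>o$. Define $y_n\uparrow r$ by $h(y_n)=e^{-n}$, and write $J_n=J_{y_n}$ and $\Lambda_n=\Lambda(y_n)$. Choose $t_r<t'<t''<t$ and $\varepsilon>0$ with $(1-\varepsilon)t>t''$. Since $\Theta(J_n)\to0$, there is $n_0\geq1$ such that
\begin{equation}\label{eq:n0}
\Lambda_n\geq n/t'\quad\text{and}\quad(1-\varepsilon)t-2\Theta(J_n)/\varepsilon\geq t'',\qquad\forall n\geq n_0.
\end{equation}
With $\theta_n=(1-\varepsilon)\Lambda_n$, the constant of Lemma~\ref{lem:exp} is at most $\Gamma_n=\exp(\Lambda_n\Theta(J_n)/\varepsilon)$, both for $J_n$ and for $J_{n+1}\subset J_n$.

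If $o\leq x\leq y_{n_0}$, then $1\leq e^{n_0}h(x)$. So let $x>y_{n_0}$. The event $\{T_{y_{n_0}}<\infty\}$ has probability $e^{n_0}h(x)$. Its complement is the union, over the $n\geq n_0$ such that $y_n<x$, of the events
\[
F_n=\begin{cases}\{T_{y_n}=\infty,\ T_{y_{n+1}}<\infty\}&\text{if }y_{n+1}<x,\\ \{T_{y_n}=\infty\}&\text{if }y_n<x\leq y_{n+1}.\end{cases}
\]
On $F_n$ we have $\tau_\d=\tau_{J_n}$. In the first case, the strong Markov property at $T_{y_{n+1}}$ and Lemma~\ref{lem:exp} give
\[
\EE_x\big[e^{\theta_n\tau_\d};F_n\big]\leq\EE_x\big[e^{\theta_nT_{y_{n+1}}};T_{y_{n+1}}<\infty\big]\,\EE_{y_{n+1}}\big[e^{\theta_n\tau_{J_n}}\big]\leq\Gamma_n^2\,e^{n+1}h(x).
\]
In the second case the left-hand side is at most $\Gamma_n$, and the same bound holds because $e^{n+1}h(x)\geq1$. By Markov's inequality and~\eqref{eq:n0},
\[
\frac{\PP_x(t<\tau_\d)}{h(x)}\leq e^{n_0}+\sum_{n\geq n_0}e^{n+1}\,\Gamma_n^2\,e^{-\theta_nt}\leq e^{n_0}+\sum_{n\geq n_0}e^{n+1-nt''/t'}<\infty.\qedhere
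\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Write $\Lambda=\Lambda(y)$, and let $F$ be either $1$ or the indicator of $\{T_y<\infty\}$. For $0\leq a\leq\theta$ and $x,z\in J$, set
\[
u_a(x)=\EE_x\big[Fe^{a\tau_J}\big],\qquad R_a(x,z)=\EE_x\int_0^{\zeta_J}e^{aA_s}\,dL_s^z ,
\]
and view $R_a$ as a kernel with respect to $m$. Expanding the exponentials and using the Markov property (Kac's moment formula~\cite{FP}), we get the following identities in $[0,\infty]$:
\begin{equation}\label{eq:Kac}
R_a(x,z)=\sum_{n\geq0}a^nG_J^{n+1}(x,z),\qquad u_{a+\delta}=\sum_{n\geq0}\delta^nR_a^nu_a\quad(\delta>0).
\end{equation}

We first bound the diagonal of $R_a$. As $G_J$ is positive semi-definite, every $f\in L^2(J,m)$ satisfies
\[
(G_Jf(z))^2\leq G_J(z,z)\langle f,G_Jf\rangle\leq\rho(z)\|f\|_2^2/\Lambda .
\]
Hence $v=G_J(z,\cdot)$ satisfies $\|v\|_2^2\leq\rho(z)/\Lambda$, and $G_J^{n+1}(z,z)=\langle v,G_J^{n-1}v\rangle\leq\Lambda^{-n}\rho(z)$ for $n\geq1$. Therefore $R_a(z,z)\leq\rho(z)/(1-a/\Lambda)$.

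Next, let $e(x,z)=\EE_x[e^{aT_z};T_z^B<\zeta_J]$. The strong Markov property at $T_z^B$ gives
\[
R_a(x,z)=e(x,z)R_a(z,z)\quad\text{and}\quad u_a(x)\geq e(x,z)u_a(z).
\]
So $R_a(x,z)u_a(z)\leq R_a(z,z)u_a(x)$, and integrating in $z$ yields
\[
R_au_a\leq\frac{\Theta(J)}{1-a/\Lambda}\,u_a .
\]
The case $a=0$ is the first claim of the lemma. Put $c=\Theta(J)/(1-\theta/\Lambda)$. By~\eqref{eq:Kac}, $u_{a+\delta}\leq u_a/(1-c\delta)$ whenever $a\leq\theta$ and $c\delta<1$. Thus $u_\theta\leq(1-c\theta/n)^{-n}u_0$ for all large $n$, and $u_\theta\leq e^{c\theta}u_0$. Since $\tau_J=T_y$ on $\{T_y<\infty\}$, the two choices of $F$ give the two bounds.
\end{proof}

\subsection{An explicit estimate of the critical time}\label{sec:explicit}

For $x\in I$, define
\begin{align*}
q_+(x)&=\inf_{0<u<r-x}\Big\{\frac1u+2k((x,x+u])\Big\},\\
q_-(x)&=\inf_{0<u<x-l}\Big\{\frac1u+2k((x-u,x])\Big\},
\end{align*}
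and $q=q_++q_-$. We shall see that $0<q<\infty$. Set
\[
U_x=\Big[x-\frac1{2q(x)},\,x+\frac1{2q(x)}\Big]\subset I,\qquad b(x)=\frac{m(U_x)}{q(x)} .
\]
Let $N(x)=\int_o^xq_+(z)\,dz$ for $x\geq o$, and $N(x)=\int_x^oq_-(z)\,dz$ for $x\leq o$.

The functions $q_\pm$ are variants of Otelbaev's averages. Their use to estimate Green functions, and the last formula in~\eqref{eq:rho}, come from Sturm--Liouville theory~\cite{CS,DH}. The estimate of $\Lambda$ below is of Muckenhoupt type~\cite{Muc}.

\begin{prop}\label{prop:explicit}
We have $2/q\leq\rho\leq8/q$. There is a universal constant $c_0$ such that, if $\Theta((o,r))<\infty$, then
\[
\beta_r/c_0\leq t_r\leq c_0\,\beta_r,\qquad\text{where }\ \beta_r=\limsup_{x\uparrow r}N(x)\,b(x).
\]
\end{prop}

\begin{proof}
In this proof, $c$ and $C$ denote positive universal constants.

\medskip\noindent\emph{Step 1: estimates on $\rho$ and $H$.}
Let $w_+=-\varphi'/\varphi$ and $w_-=\psi'/\psi$. We claim that
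\begin{equation}\label{eq:wq}
q_\pm/4\leq w_\pm\leq q_\pm .
\end{equation}
For $0<u<r-x$, the equation satisfied by $\varphi$ reads
\begin{equation}\label{eq:ode}
-\varphi'(x)=-\varphi'(x+u)+2\int_{(x,x+u]}\varphi\,dk .
\end{equation}
By convexity and positivity, $-\varphi'(x+u)\leq\varphi(x)/u$. Hence $w_+\leq q_+$.

Conversely, if $w_+(x)=0$, then $\varphi$ is constant on $[x,r)$. So $r=\infty$, $k((x,\infty))=0$ and $q_+(x)=0$. Otherwise take $u=1/(2w_+(x))$. The function $\varphi$ lies above its tangent at $x$ and vanishes at $r$ if $r<\infty$. Therefore $x+u<r$ and $\varphi\geq\varphi(x)/2$ on $[x,x+u]$. Then~\eqref{eq:ode} gives $k((x,x+u])\leq w_+(x)$, whence $q_+(x)\leq4w_+(x)$. The same argument applies to $\psi$.

Since $w_++w_-=2/\rho$, \eqref{eq:wq} gives the first claim. Since $H'=w_+$ on $(o,r)$, it also gives, on this interval,
\begin{equation}\label{eq:HN}
N/4\leq H\leq N\qquad\text{and}\qquad0\leq H'\leq\xi' .
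\end{equation}

\noindent\emph{Step 2: the intervals $U_x$.}
The radius of $U_x$ lies between $\rho(x)/16$ and $\rho(x)/4$. By~\eqref{eq:rho}, $\rho(x)/2\leq\rho\leq3\rho(x)/2$ on $U_x$. Using $\xi'=2/\rho$, we get
\begin{equation}\label{eq:window}
\big[\xi(x)-\tfrac1{12},\,\xi(x)+\tfrac1{12}\big]\subset\xi(U_x)\subset[\xi(x)-1,\,\xi(x)+1],\qquad\int_{U_x}\rho\,dm\leq12\,b(x).
\end{equation}
In particular $\xi$ is an increasing bijection from $I$ onto $\RR$.

\medskip\noindent\emph{Step 3: upper bound.}
Let $y>o$ and $J=J_y$. The intervals $U_{z_j}$ with $\xi(z_j)=\xi(y)+j/12$, $j\geq1$, cover $J$. By~\eqref{eq:rho} and~\eqref{eq:window}, for $x\in J$,
\[
\frac{(G_J\sqrt\rho\,)(x)}{\sqrt{\rho(x)}}\leq\int_Je^{-|\xi(x)-\xi(z)|/2}\rho(z)\,m(dz)\leq C\sup_{z>y}b(z).
\]
Schur's test gives $1/\Lambda(y)\leq C\sup_{z>y}b(z)$. As $H(y)\leq N(z)$ for $z>y$, we obtain $t_r\leq C\beta_r$.

\medskip\noindent\emph{Step 4: lower bound.}
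For $x$ close to $r$, define $y>o$ by $\xi(y)=\xi(x)-2$. By~\eqref{eq:rho}, \eqref{eq:GJ} and~\eqref{eq:window}, $G_{J_y}\geq c\rho(x)$ on $U_x\times U_x$. Testing $G_{J_y}$ on the indicator of $U_x$ gives $1/\Lambda(y)\geq c\,b(x)$. By~\eqref{eq:HN}, $N(x)\leq4(H(y)+2)$. Hence $N(x)b(x)\leq C(H(y)+2)/\Lambda(y)$. As $x\uparrow r$, we have $y\uparrow r$ and $\Lambda(y)\to\infty$, so $\beta_r\leq Ct_r$.
\end{proof}

When $I=(0,\infty)$, $k=0$ and $o=1$, all these quantities are elementary:
\begin{equation}\label{eq:nokill}
\begin{gathered}
\rho(x)=2x,\qquad h(x)=x\wedge1,\qquad q_+=0,\qquad q_-(x)=1/x,\\
N(x)=\log^+(1/x),\qquad b(x)=x\,m([x/2,3x/2]).
\end{gathered}
\end{equation}

\subsection{Strict local martingales in the strong sense}

Let $Z$ be a diffusion on natural scale on $[0,\infty)$, stopped at $0$, whose speed measure $\widetilde m$ has full support. By Kotani's theorem~\cite{Kot}, $Z$ is a martingale if $\int_1^\infty z\,\widetilde m(dz)=\infty$, and a strict local martingale otherwise. In the first case $\EE_z(Z_t)=z$ is unbounded, so we only consider the second. Let $\widetilde\Lambda(z)$ be the bottom of the Dirichlet spectrum of $Z$ on $(z,\infty)$.

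\begin{thm}\label{thm:slm}
Assume that $\int_1^\infty z\,\widetilde m(dz)<\infty$ and set
\[
t_Z=\limsup_{z\to\infty}\frac{\log z}{\widetilde\Lambda(z)},\qquad\beta_Z=\limsup_{z\to\infty}\ z\log z\ \widetilde m([z,\infty)).
\]
Then $\sup_{z>0}\EE_z(Z_t)$ is finite for $t>t_Z$ and infinite for $t<t_Z$, and $t_Z$ is comparable to $\beta_Z$ up to universal constants. In particular, this supremum is finite for some $t$ if and only if $\beta_Z<\infty$, and $Z$ is strict in the strong sense if and only if $\beta_Z=0$.
\end{thm}

\begin{proof}
Define $m$ on $(0,\infty)$ by requiring that $\widetilde m$ be the image of $x^2m(dx)$ under $x\mapsto1/x$. Let $X$ be the diffusion with speed measure $m$ and $k=0$. By~\cite[Thm.\,3.2 and Cor.\,3.4]{CV18},
\[
\EE_{1/x}(Z_t)=\PP_x(t<\tau_\d)/x,\qquad\forall x,t>0 .
\]
The right-hand side is at most $1$ for $x\geq1$. We are in the situation~\eqref{eq:nokill}, and $\Theta((0,1))=2\int_{(1,\infty)}z\,\widetilde m(dz)<\infty$. Proposition~\ref{prop:dom} at $l=0$ shows that the critical time is $t_l$.

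The Green function of $X$ on $(0,1/z)$ equals $xx'\cdot2(\frac1x\wedge\frac1{x'}-z)$, and that of $Z$ on $(z,\infty)$ equals $2(u\wedge u'-z)$. The two Green operators are therefore unitarily equivalent. So $\Lambda(1/z)=\widetilde\Lambda(z)$ and $t_l=t_Z$.

Finally, $b(1/z)$ is comparable to $z\,\widetilde m([2z/3,2z])$. Summing over dyadic intervals shows that $\beta_l$ is comparable to $\beta_Z$, and Proposition~\ref{prop:explicit} concludes the proof.
\end{proof}

\section{Quasi-stationary distributions of one-dimensional diffusions}\label{sec:QSD}

\subsection{Uniform exponential convergence}

We return to the general setting of Section~\ref{sec:reminders}. With $q$, $U_x$ and $N$ as in Subsection~\ref{sec:explicit}, our criterion is the following.
\begin{description}
\item[\textmd{(C)}] $\displaystyle\int_I\frac{m(dx)}{q(x)}<\infty\quad$ and $\quad\displaystyle\limsup_{x\to l\text{ or }r}\ N(x)\,\frac{m(U_x)}{q(x)}<\infty$.
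\end{description}
We define the critical time by
\begin{equation}\label{eq:tstar}
t_*=t_l\vee t_r=\limsup_{y\to l\text{ or }r}\frac{-\log\PP_y(T_o<\infty)}{\Lambda(y)}\qquad\text{if }\int_IG(x,x)\,m(dx)<\infty,
\end{equation}
and by $t_*=\infty$ otherwise. The next two theorems are proved in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:main}
The following properties are equivalent.
\begin{description}
\item[\textmd{(i)}] Condition \textup{(C)} holds.
\item[\textmd{(ii)}] $t_*<\infty$.
\item[\textmd{(iii)}] There exist a probability measure $\alpha$ on $E$ and $C,\gamma>0$ such that~\eqref{eq:unif} holds.
\item[\textmd{(iv)}] There exist a probability measure $\alpha$ on $E$ and $t>0$ such that $d_\alpha(t)<2$.
\end{description}
In this case, the measure $\alpha$ in \textup{(iii)} is the unique quasi-stationary distribution of $X$.
\end{thm}

\begin{thm}\label{thm:profile}
\textup{(a)} If $0<t<t_*$, then $d_\alpha(t)=2$ for every probability measure $\alpha$ on $E$.

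\textup{(b)} Assume that $t_*<\infty$. Then the negative of the generator of $(P_t)$ on $L^2(m)$ has simple eigenvalues $0<\lambda_0<\lambda_1<\cdots$, with an orthonormal basis of integrable eigenfunctions $\phi_0>0,\phi_1,\dots$ For $\alpha=\phi_0\,m/m(\phi_0)$,
\[
\lim_{t\to\infty}e^{(\lambda_1-\lambda_0)t}\,d_\alpha(t)=\frac1{m(\phi_0)}\,\sup_E\frac{|\phi_1|}{\phi_0}\,\int_I\Big|\phi_1-\frac{m(\phi_1)}{m(\phi_0)}\,\phi_0\Big|\,dm\ \in(0,\infty).
\]

\textup{(c)} For this measure $\alpha$, we have $d_\alpha(t)<2$ for all $t>t_*$.
\end{thm}

\begin{rem}
The best exponent in~\eqref{eq:unif} is thus $\gamma=\lambda_1-\lambda_0$, and it is attained. By (iv), the convergence is never uniform without being exponential. We make no claim about the single time $t=t_*$.
\end{rem}

\subsection{Diffusions without killing}

The next corollary makes the main theorem of~\cite{CV18} explicit.

\begin{cor}\label{cor:nokill}
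Let $I=(0,\infty)$ and $k=0$, and let $m$ have full support. Then~\eqref{eq:unif}, \textup{(B)} and \textup{(C$_0$)} are equivalent. If $\int_0^\infty y\,m(dy)<\infty$, then
\[
t_*=\limsup_{x\to0}\frac{\log(1/x)}{\Lambda(x)},
\]
where $\Lambda(x)$ is the first Dirichlet eigenvalue on $(0,x)$. The bound in \textup{(B)} then holds for every $t_1>t_*$ and for no $t_1<t_*$. Moreover, $t_*$ is comparable up to universal constants to $\limsup_{x\to0}x\log(1/x)\,m([x,1])$.
\end{cor}

\begin{proof}
By~\eqref{eq:nokill}, $\Theta(I)=2\int_0^\infty y\,m(dy)$. If this is finite, then $t_r=\beta_r=0$ and $\beta_l=\limsup_{x\to0}w(x)\,m([x/2,3x/2])$, where $w(x)=x\log(1/x)$. Since $\frac32w(x)\leq w(2x)\leq2w(x)$ for small $x$, summing over dyadic intervals shows that $\beta_l$ is comparable to $\limsup_{x\to0}w(x)\,m([x,1])$. It remains to apply Propositions~\ref{prop:dom} and~\ref{prop:explicit} and Theorem~\ref{thm:main}.
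\end{proof}

For a diffusion $Y$ on $[a,a')$ with scale function $s$, where $s(a)=0$ and $s(a'-)=\infty$, and with speed measure $m_Y$, the criterion becomes
\[
\int s\,dm_Y<\infty\qquad\text{and}\qquad\limsup_{y\downarrow a}\ s(y)\log\frac1{s(y)}\ m_Y([y,a'))<\infty .
\]

\subsection{Examples}

\paragraph{Example 1: a smooth counterexample.}
Let $\chi\geq0$ be a smooth function with support in $(1,2)$ and integral $1$. Fix $p>2$, put $x_n=e^{-n^5}$, and let $m(dx)=v(x)\,dx$ on $(0,\infty)$, where
\[
v(x)=\frac1{(2+x)^2\log^2(2+x)}+\sum_{n\geq1}\frac{n^{-p}}{x_n^2}\,\chi\Big(\frac x{x_n}\Big).
\]
With $k=0$, the process solves $dX_t=v(X_t)^{-1/2}dW_t$. We have $\int_0^\infty y\,m(dy)<\infty$, so $0$ is an exit boundary and $\infty$ is an entrance boundary. The $n$-th bump has mass $n^{-p}/x_n$. Hence $\limsup_{x\to0}x\log(1/x)\,m([x,1])$ is comparable to $\lim_nn^{5-p}$, and
\[
t_*=\infty\ \text{ if }p<5,\qquad0<t_*<\infty\ \text{ if }p=5,\qquad t_*=0\ \text{ if }p>5 .
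\]
For $p=5$, \eqref{eq:unif} holds although~\eqref{eq:CVcond} fails. Multiplying $m$ by a constant multiplies $t_*$ by the same constant, so $t_*$ takes every value in $[0,\infty]$. For $p<5$, the process $Z$ associated with $X$ in the proof of Theorem~\ref{thm:slm} is a strict local martingale with smooth volatility, and $\sup_z\EE_z(Z_t)=\infty$ for all $t$.

Here is a direct verification of the failure of~\eqref{eq:unif} for $p=4$. Keep only the $n$-th bump and use Brownian scaling. Under $\PP_{x_n}$, the time $\tau_\d$ then dominates a variable distributed as $n^{-4}V$, where $V=\int_0^{T_0^B}\chi(B_s)\,ds$ and $B_0=1$. With some probability $c>0$, this integral exceeds $1$ and $B$ then returns to $1$, before hitting $0$. Iterating gives $\PP(V>u)\geq c^{1+u}$. On the other hand, $X$ is a non-negative supermartingale. Hence, for all $t,\varepsilon>0$,
\[
\PP_{x_n}(X_t\geq\varepsilon\mid t<\tau_\d)\leq\frac{e^{-n^5}}{\varepsilon\,c^{\,1+tn^4}}\longrightarrow0\quad\text{as }n\to\infty .
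\]
So $d_\alpha(t)=2$ for every $\alpha$ and every $t>0$.

Since $p>2$, the map $x\mapsto\int_0^x\sqrt{v}$ is a smooth diffeomorphism of $(0,\infty)$. It turns $X$ into a Brownian motion with a drift that is smooth on $(0,\infty)$, with exit boundary $0$ and entrance boundary $\infty$. This is the setting of~\cite{HZ}.

\paragraph{Example 2: a random walk with unbounded killing.}
Let $I=(0,\infty)$, $o=1$, $m=\sum_{n\geq1}\delta_n$ and $k=\sum_{n\geq1}\kappa_n\delta_n$, with $\kappa_n\geq1$. Then $X$ jumps to each neighbour at rate $1/2$, is absorbed at $0$, and is killed at rate $\kappa_n$ at site $n$. Since $1/(1+\kappa_n)\leq\rho(n)\leq1/\kappa_n$, we have $\Theta(I)<\infty$ if and only if $\sum1/\kappa_n<\infty$.

Assume that this holds. For $n\geq2$, the probability of reaching $n-1$ from $n$ lies between $1/(2+2\kappa_n)$ and $1/(1+2\kappa_n)$. So $H(n)-H(n-1)=\log\kappa_n+O(1)$. Moreover $\Lambda(y)\geq\min_{j>y}\kappa_j$ for $y>1$, $\Lambda(n-1)\leq1+\kappa_n$ for $n\geq3$, and $\Lambda(y)=\infty$ for $y<1$. Therefore
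\[
t_*=\limsup_{n\to\infty}\frac1{\kappa_n}\sum_{j=1}^n\log\kappa_j .
\]
Thus~\eqref{eq:unif} holds if and only if $\sum1/\kappa_n<\infty$ and this upper limit is finite. It holds for $\kappa_n=n^2$. It fails if this rate is lowered to $\kappa_n=n$ at the powers of $2$, although $\sum1/\kappa_n$ remains finite.

\section{Proofs of the results of Section~\ref{sec:QSD}}\label{sec:proofs}

We write $\nu_x^t=\PP_x(X_t\in\cdot\mid t<\tau_\d)$. The conditional law under $\PP_\mu$ is a mixture of the measures $\nu_x^t$, so
\[
d_\alpha(t)=\sup_{x\in E}\|\nu_x^t-\alpha\|_{TV}.
\]
We prove the three parts of Theorem~\ref{thm:profile} in turn and then deduce Theorem~\ref{thm:main}. Each argument given near $r$ is to be repeated near $l$.

\subsection{Proof of Theorem~\ref{thm:profile}\,(a)}

The argument extends the proof of the necessity of (B) in~\cite{CV18}. Assume that $d_\alpha(t)<2$ for some $\alpha$ and some $t>0$. We must show that $t_*\leq t$. Taking a compact set $K\subset I$ with $\alpha(K)$ close enough to $1$, we find $c>0$ such that $\nu_x^t(K)\geq c$ for all $x\in E$.

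Fix $y>o\vee\max K$, and let $J=J_y$ and $g=g_y$. For $x\in E\cap J$, the event $\{X_t\in K\}$ implies $T_y\leq t$. By~\eqref{eq:Pg},
\begin{equation}\label{eq:nec}
c\,P_t^Jg(x)\leq c\,\PP_x(t<\tau_\d)\leq\PP_x(T_y\leq t)=g(x)-P_t^Jg(x).
\end{equation}
Thus $P_t^Jg\leq g/(1+c)$ on $E\cap J$. Since also $P_s^Jg\leq g$ for all $s$, we get
\[
G_Jg=\int_0^\infty P_s^Jg\,ds\leq t\,(1+1/c)\,g\quad\text{on }E\cap J.
\]
By~\eqref{eq:GJ}, $G_J(x,z)g(z)=G_J(z,z)g(x)$ for $y<z\leq x$. Hence
\[
\int_{(y,x]}G_J(z,z)\,m(dz)\leq t\,(1+1/c),\qquad\forall x\in E\cap J .
\]
Now $G_J(z,z)=\rho(z)(1-e^{\xi(y)-\xi(z)})$ and $\xi$ is increasing, so $\Theta((o,r))<\infty$.

Moreover, \eqref{eq:nec} gives $\PP_x(t<\tau_\d)\leq h(x)/(c\,h(y))$ on $E\cap J$, so that $D_r(t)<\infty$. By Proposition~\ref{prop:dom}, $t_r\leq t$. The same holds at $l$, whence $\Theta(I)<\infty$ and $t_*\leq t$.\qed

\subsection{Proof of Theorem~\ref{thm:profile}\,(b)}

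Assume that $t_*<\infty$. In particular $\Theta(I)<\infty$. Since $h\leq1$ and $h\leq\rho/\rho(o)$, we have $h\in L^1(m)\cap L^2(m)$. Below, constants may depend on $m$, $k$ and $o$.

\medskip\noindent\emph{Step 1: the eigenfunctions.}
By~\eqref{eq:rho}, $G$ is a Hilbert--Schmidt operator on $L^2(m)$, and $x\mapsto G(x,\cdot)$ is continuous from $I$ to $L^2(m)$. As $G$ is the inverse of the negative of the generator, the latter has an orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues $0<\lambda_0\leq\lambda_1\leq\cdots$. There are at least two of them, because $E$ has at least two points. We define $\phi_j$ everywhere on $I$ by $\phi_j=\lambda_jG\phi_j$. This function is continuous and solves
\begin{equation}\label{eq:SL}
d\phi_j'=2\phi_j\,(dk-\lambda_j\,dm).
\end{equation}
The kernel $G$ is positive, so we may take $\phi_0>0$. Since $G(x,z)\geq h(x)G(o,z)$, we have $\phi_0\geq\phi_0(o)\,h$.

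Given $j$, choose $y>o$ such that $J=J_y$ satisfies $\lambda_j\Theta(J)\leq1/2$. By~\eqref{eq:Gdec},
\[
\phi_j=\phi_j(y)\,g_y+\lambda_jG_J\phi_j\quad\text{on }J .
\]
We iterate this identity. The remainder $\lambda_j^nG_J^n\phi_j$ tends to $0$ pointwise, because $\lambda_j\|G_J\|\leq1/2$ and $G_J(x,\cdot)\in L^2(m)$. By Lemma~\ref{lem:exp}, $\lambda_j^nG_J^ng_y\leq2^{-n}g_y$. Hence $|\phi_j|\leq2|\phi_j(y)|\,g_y$ on $J$.

This bound has two consequences. First, there are constants $C_j$ such that
\begin{equation}\label{eq:phi}
|\phi_j|\leq C_jh\quad\text{on }I,
\end{equation}
and so $\phi_j\in L^1(m)$. Second, an eigenfunction for $\lambda_j$ which vanishes at $y$ vanishes on $J$. It then vanishes on $I$, by uniqueness in the Cauchy problem for~\eqref{eq:SL}. So the eigenvalues are simple.

\medskip\noindent\emph{Step 2: the transition density.}
For $f\in C_c(I)$, $x\in I$ and $s>0$,
\[
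\int_s^\infty P_uf(x)\,du=\langle G(x,\cdot),P_sf\rangle=\sum_je^{-\lambda_js}\langle G(x,\cdot),\phi_j\rangle\langle f,\phi_j\rangle .
\]
The map $u\mapsto P_uf(x)$ is right-continuous. Differentiating from the right, we see that $P_s(x,\cdot)$ has the following density with respect to $m$:
\begin{equation}\label{eq:density}
p_s(x,\cdot)=\sum_j\lambda_je^{-\lambda_js}\langle G(x,\cdot),\phi_j\rangle\,\phi_j=\sum_je^{-\lambda_js}\phi_j(x)\,\phi_j .
\end{equation}
The first expression shows that $(s,x)\mapsto p_s(x,\cdot)$ is continuous from $(0,\infty)\times I$ to $L^2(m)$. The second shows that $P_s\phi_j=e^{-\lambda_js}\phi_j$ everywhere on $I$.

\medskip\noindent\emph{Step 3: decay of the higher modes.}
Let $\bar\lambda=\lambda_2$, or $\bar\lambda=\lambda_1+1$ if $E$ has only two points. We claim that there is a constant $C$ with the following property: if $|f|\leq h$ on $E$ and $f$ is orthogonal to $\phi_0$ and $\phi_1$, then
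\begin{equation}\label{eq:modes}
|P_sf|\leq Ce^{-\bar\lambda s}\,h\quad\text{on }I,\qquad\forall s\geq0 .
\end{equation}
Choose $y'<o<y$ with $\Lambda(y')\wedge\Lambda(y)>\bar\lambda$, and let $K=[y',y]$. For $s\geq1/\bar\lambda$, \eqref{eq:density} gives
\[
|P_sf(x)|\leq\bar\lambda e^{-\bar\lambda s}\,\|G(x,\cdot)\|_2\,\|h\|_2 .
\]
For $s\leq1/\bar\lambda$ we use $|P_sf|\leq1$. This proves~\eqref{eq:modes} on $K$, where $h$ is bounded below.

For $x>y$, we use~\eqref{eq:dec}, \eqref{eq:Pg}, the bound just proved at the point $y$, and Lemma~\ref{lem:exp}:
\begin{align*}
|P_sf(x)|&\leq h(y)\,\PP_x(s<T_y<\infty)+Ch(y)\,\EE_x\big[e^{-\bar\lambda(s-T_y)};T_y\leq s\big]\\
&\leq(1+C)\,h(y)\,e^{-\bar\lambda s}\,\EE_x\big[e^{\bar\lambda T_y};T_y<\infty\big]\leq C'e^{-\bar\lambda s}h(x).
\end{align*}

\noindent\emph{Step 4: conclusion.}
Fix $t_1>t_*$. By Proposition~\ref{prop:dom}, there is $D<\infty$ such that $|P_{t_1}f|\leq Dh$ on $E$ whenever $|f|\leq1$. By symmetry, $\langle P_{t_1}f,\phi_j\rangle=e^{-\lambda_jt_1}m(f\phi_j)$. In view of~\eqref{eq:phi}, Step~3 applies to a fixed multiple of
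\[
P_{t_1}f-\sum_{j=0,1}e^{-\lambda_jt_1}m(f\phi_j)\,\phi_j .
\]
Since $h\leq\phi_0/\phi_0(o)$, we obtain, uniformly in $x\in E$, $|f|\leq1$ and $t\geq t_1$,
\[
P_tf(x)=e^{-\lambda_0t}\phi_0(x)\,m(f\phi_0)+e^{-\lambda_1t}\phi_1(x)\,m(f\phi_1)+O\big(e^{-\bar\lambda t}\phi_0(x)\big).
\]
We apply this to $f-\alpha(f)$, for which the first term vanishes, and to the constant function $1$. The ratio $\phi_1/\phi_0$ is bounded, by~\eqref{eq:phi}. Dividing the two expansions gives
\[
e^{(\lambda_1-\lambda_0)t}\big(\nu_x^t(f)-\alpha(f)\big)\longrightarrow\frac{\phi_1(x)}{\phi_0(x)\,m(\phi_0)}\int_If\,\Big(\phi_1-\frac{m(\phi_1)}{m(\phi_0)}\,\phi_0\Big)dm
\]
as $t\to\infty$, uniformly in $x\in E$ and $|f|\leq1$. Taking the supremum over $x$ and $f$ yields the announced limit. It is positive because $\phi_0$ and $\phi_1$ are linearly independent in $L^2(m)$.\qed

\subsection{Proof of Theorem~\ref{thm:profile}\,(c)}

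Let $t>t_*$, and let $D\geq1$ be such that $P_t1\leq Dh$ on $E$. For a finite measure $\nu$, let $\omega(\nu)$ be the mass of $\nu\wedge\alpha$. The functional $\omega$ is concave and non-decreasing, and $\|\nu_x^t-\alpha\|_{TV}=2-2\,\omega(\nu_x^t)$.

Choose $y'<o<y$ with $\Theta(J_{y'})\vee\Theta(J_y)\leq t/4$, and let $K=[y',y]$. By Step~2 above and dominated convergence, the function $(s,z)\mapsto\omega(P_s(z,\cdot))$ is continuous. It is positive, because $P_s\phi_0(z)>0$ and $\alpha$ is equivalent to $m$. Let $c>0$ be its minimum on $[t/2,t]\times K$.

If $x\in E\cap K$, then $\nu_x^t\geq P_t(x,\cdot)$, so $\omega(\nu_x^t)\geq c$. If $x\in E$ and $x>y$, Lemma~\ref{lem:exp} gives
\[
\EE_x[T_y;T_y<\infty]=G_{J_y}g_y(x)\leq\frac t4\,g_y(x).
\]
By Markov's inequality, $\PP_x(T_y\leq t/2)\geq g_y(x)/2\geq h(x)/2$. By~\eqref{eq:dec}, $\nu_x^t$ therefore dominates $1/(2D)$ times a mixture of the measures $P_s(y,\cdot)$, $s\in[t/2,t]$. By concavity, $\omega(\nu_x^t)\geq c/(2D)$. Hence $d_\alpha(t)\leq2-c/D$.\qed

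\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:explicit}, applied at both boundaries, shows that (i) and (ii) are equivalent. Theorem~\ref{thm:profile}\,(b) and the bound $d_\alpha\leq2$ show that (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (ii) by Theorem~\ref{thm:profile}\,(a).

The measure $\phi_0\,m/m(\phi_0)$ is quasi-stationary, by the symmetry of $P_t$. Taking a quasi-stationary distribution as initial law in~\eqref{eq:unif} shows that it equals $\alpha$.\qed

\end{document}
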